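\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the Hilbert property for generalized Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian surface over a finitely generated field $k$ of characteristic zero. We prove that, over one finite extension of $k$, all the generalized Kummer varieties of $A$ of dimension at least four have the Hilbert property. This establishes a prediction of Corvaja and Zannier for the whole of one of Beauville's two series of hyperk\"ahler varieties, with no condition on the polarization or the Picard number of $A$.

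Above an absolute bound on the dimension, no extension of $k$ is needed. More generally, for an abelian variety of any dimension $g$, the variety of effective zero-cycles of degree $n$ and sum zero has the Hilbert property over $k$ once $n$ exceeds a bound depending only on $g$.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian surface over a number field, and let $K^{[n]}(A)$ be the fibre over the origin of the summation map $\Hilb^n(A)\to A$. For $n=2$ this is the Kummer surface of $A$. For $n\geq 3$ it is a \emph{generalized Kummer variety}, that is, by Beauville \cite{Bea}, a simply connected holomorphic symplectic variety of dimension $2n-2$. Our purpose is to show that Hilbert's irreducibility theorem holds over these varieties, in the following sense (see \cite[Chapter 3]{Ser}).

\begin{definition}
A normal variety $X$ over a field $k$ has the \emph{Hilbert property over $k$} if, whenever $\pi_1:Y_1\to X,\ldots,\pi_r:Y_r\to X$ are finite surjective morphisms of degree at least two from normal integral varieties, the $k$-points of $X$ lying in none of the sets $\pi_i(Y_i(k))$ are Zariski-dense.
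\end{definition}

This property depends only on the function field of $X$. It allows one to specialize any Galois cover of $X$ to an extension of $k$ with the same group. Corvaja and Zannier \cite{CZ} showed that a smooth projective variety over a number field can only have it if it is geometrically simply connected, and they proposed a converse. We are guided by the following form of their proposal (compare \cite[Conjecture 1.7]{CDJLZ}).

\begin{conjecture}[Corvaja--Zannier]\label{conj}
Let $X$ be a smooth projective geometrically simply connected variety over a number field $k$ whose rational points are potentially dense. Then $X$ has the Hilbert property over a finite extension of $k$.
\end{conjecture}

Outside the rationally connected case, most of the evidence concerns K3 surfaces. The quartic $x^4+y^4=z^4+w^4$ is treated in \cite{CZ}, and Demeio \cite{Dem} treated Kummer surfaces of products of two elliptic curves. Gvirtz-Chen and Mezzedimi \cite{GM} proved the conjecture for K3 surfaces with two elliptic fibrations, a class which contains all Kummer surfaces. Closest to the present paper is the work of Gvirtz-Chen and Huang \cite{GH}, who proved the Hilbert property for $J/\{\pm1\}$ when $J$ is the Jacobian of a curve of genus two or of a hyperelliptic curve of odd degree. We know of no published case of the conjecture among generalized Kummer varieties of dimension at least four.

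These varieties satisfy its hypotheses, since $K^{[n]}(A)$ is dominated by $A^{n-1}$. However, the rational points obtained in this way all lift to one cover of degree $n!$, so they are of no use for the Hilbert property. Nor can one count on fibrations: if $\NS(A_{\kbar})$ is generated by a polarization of type $(1,d)$, then the N\'eron--Severi lattice of $K^{[n]}(A)$ is $\langle 2d\rangle\oplus\langle-2n\rangle$, and there is no Lagrangian fibration unless $dn$ is a square.

Our main result settles Conjecture \ref{conj} for all generalized Kummer varieties.

\begin{theorem}\label{thm:main}
Let $A$ be an abelian surface over a finitely generated field $k$ of characteristic zero. There is a finite extension $L/k$ such that, for every $n\geq 3$, the variety $K^{[n]}(A)$ has the Hilbert property over $L$ and over every finite extension of $L$.
\end{theorem}

For large $n$ we can take $L=k$, and we can allow $A$ to have any dimension. For a non-zero abelian variety $A$ and $n\geq 3$, put
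\[
A^n_0=\{(a_1,\ldots,a_n)\in A^n : a_1+\cdots+a_n=0\},\qquad \Kum_n(A)=A^n_0/S_n .
\]
When $A$ is a surface, the Hilbert--Chow morphism $K^{[n]}(A)\to\Kum_n(A)$ is birational.

\begin{theorem}\label{thm:ground}
For every $g\geq1$ there is an integer $n_0(g)$ with the following property. If $A$ is an abelian variety of dimension $g$ over a finitely generated field $k$ of characteristic zero, then $\Kum_n(A)$ has the Hilbert property over $k$ for all $n\geq n_0(g)$.
\end{theorem}

Nothing is assumed here about $A(k)$, which may be trivial. The bound $n_0(g)$ is explicit but very large. For a given $A$ one does much better by using a curve of small genus. Call a morphism $V\to W$ \emph{$\pi_1$-surjective} if every connected finite \'etale cover of $W_{\kbar}$ has connected pull-back to $V_{\kbar}$.

\begin{theorem}\label{thm:curve}
Let $A$ be a non-zero abelian variety over a finitely generated field $k$ of characteristic zero. Suppose that a smooth projective curve of genus $\gamma$ with a $k$-point admits a $\pi_1$-surjective $k$-morphism to $A$. Then $\Kum_n(A)$ has the Hilbert property over $k$ for all $n\geq2\gamma+1$.
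\end{theorem}

For instance, if $A$ is the Jacobian of a curve of genus two over $\mathbb{Q}$ with a rational point, then $K^{[n]}(A)$ has the Hilbert property over $\mathbb{Q}$ for all $n\geq5$.

The Hilbert scheme $\Hilb^n(A)$ is not simply connected. For it the relevant notion is the \emph{weak-Hilbert property} of \cite{CZ}, in which only ramified morphisms $\pi_i$ are considered.

\begin{corollary}\label{cor:hilb}
Let $A$ be an abelian surface over a finitely generated field $k$ of characteristic zero. There is a finite extension of $k$ over which $\Hilb^n(A)$ has the weak-Hilbert property for every $n\geq3$.
\end{corollary}

We derive these results from a criterion for quotients of abelian varieties by arbitrary finite groups.

\begin{theorem}\label{thm:criterion}
Let $B$ be an abelian variety over a finitely generated field $k$ of characteristic zero, and let $G$ be a finite group of $k$-automorphisms of $B$ fixing the origin. Let $D$ be a smooth projective geometrically connected curve over $k$ with a faithful action of $G$ such that $D/G\cong\PP^1_k$. If there is a $G$-equivariant $\pi_1$-surjective $k$-morphism $u:D\to B$, then $B/G$ has the Hilbert property over $k$.
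\end{theorem}

\begin{remark}[Scope of the results]
We prove nothing about the deformations of $K^{[n]}(A)$ which are not themselves generalized Kummer varieties. We also leave open the case of $A/\{\pm1\}$ for general $A$ of dimension at least three, and that of $\Kum_n(A)$ for $n$ small compared with $\dim A$. For very general $A$ in these two cases, the curves required by Theorem \ref{thm:criterion} do not exist, by theorems of Pirola \cite{Pir} and Voisin \cite{Voi}.
\end{remark}

Let us now describe the proofs. Each unramified fibre of $D\to\PP^1$ over a rational point defines a twist of $B$ which dominates $B/G$ and carries a distinguished rational point $P$. For $G=\{\pm1\}$, rational curves are used to produce twists in this way in \cite{GH}, and Theorem \ref{thm:criterion} builds on that strategy. We divide the covers of $B/G$ into two classes. Those which remain ramified after pull-back to $B$ are handled by the irreducibility theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ}, applied to the twist. The others are dominated by multiplication by an integer $m$ on $B$, and whether a point of the twist lifts to them depends only on its class modulo $m$. Here $\pi_1$-surjectivity and Hilbert's classical theorem provide a twist on which the class of $P$ does not lift.

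To apply the criterion to $A^n_0$, we take a $\pi_1$-surjective curve $C\to A$ with a pencil of degree $n$, and let $D$ be the Galois closure of the pencil. It is not enough that $D$ generate $A^n_0$: its homology must surject onto that of $A_0^n$ with integer coefficients, including at the primes dividing $n$. We obtain this from the Hodge index theorem on $C\times C$, provided that the genus of $C$ is less than $(n-1)^2$. For $n=3$ the genus must therefore be at most three. The last step is to find such a curve on every abelian surface, however large the degree of its polarizations.

\subsection*{Outline of paper}
Section \ref{sec:prelim} contains the two irreducibility theorems that we use, and some facts on fundamental groups and twists. Theorem \ref{thm:criterion} is proved in Section \ref{sec:quotients}. In Section \ref{sec:pencils} we pass from pencils on curves in $A$ to equivariant curves in $A^n_0$, and in Section \ref{sec:curves} we construct the curves in $A$. The remaining statements of this introduction are deduced in Section \ref{sec:main}.

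\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $k$ is a finitely generated field of characteristic zero, and we fix an embedding $\kbar\subset\C$. A \emph{variety} is an integral separated scheme of finite type over a field; it need not be geometrically integral. Unless otherwise stated, a \emph{curve} is smooth, projective and geometrically connected. A \emph{cover} is a finite surjective morphism of normal varieties, and it is \emph{ramified} if it is not \'etale. We write $H_1(V)$ for $H_1(V(\C),\Z)$.

\subsection{Two irreducibility theorems}
The first is Hilbert's theorem for finitely generated fields; see \cite[Theorem 13.4.2]{FJ}.

\begin{theorem}\label{thm:hilbert}
If $W\to\PP^1_k$ is a cover, then the fibre $W_t$ is the spectrum of a field for infinitely many $t\in\PP^1(k)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{CDJLZ}}]\label{thm:cdjlz}
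Let $B$ be an abelian variety over $k$, let $\Omega\subset B(k)$ be a Zariski-dense subgroup, and let $Z_1\to B,\ldots,Z_s\to B$ be ramified covers. Then some coset of a finite index subgroup of $\Omega$ is disjoint from the images of $Z_1(k),\ldots,Z_s(k)$.
\end{theorem}

\subsection{Fundamental groups}
A morphism of smooth projective geometrically connected varieties is $\pi_1$-surjective exactly when it induces a surjection on geometric \'etale fundamental groups. This property is preserved by composition and by products. A morphism to an abelian variety has it if and only if it is surjective on $H_1$, because a non-zero finitely generated abelian group has a non-trivial finite quotient. In particular, Abel--Jacobi maps, translations, and surjective homomorphisms with connected kernel are $\pi_1$-surjective. We need two further standard examples.

\begin{lemma}\label{lem:pi1}
The following morphisms over $\kbar$ are $\pi_1$-surjective:
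\begin{enumerate}
\item the inclusion of a curve $\Gamma$ in a smooth projective surface, if $\Gamma^2>0$;
\item the quotient map $D\to D/H$, if $D$ is a curve and $H$ is a finite group of automorphisms of $D$ generated by elements which have a fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The preimage of $\Gamma$ in a connected finite \'etale cover of the surface is smooth. Its components are therefore disjoint, and a component of degree $e$ over $\Gamma$ has self-intersection $e\Gamma^2>0$. By the Hodge index theorem there is only one component.

(2) The image of the fundamental group of $D$ corresponds to an intermediate cover $D\to D/H'\to D/H$ whose second map is \'etale. The stabilizer in $H$ of any point of $D$ is then contained in $H'$. Hence $H'=H$.
\end{proof}

\subsection{Twists}\label{ss:twists}
Let $B$ and $G$ be as in Theorem \ref{thm:criterion}. Put $X=B/G$, let $q:B\to X$ be the quotient map, and let $X^\circ\subset X$ be the dense open subset over which $q$ is a $G$-torsor.

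Let $T$ be a $G$-torsor over $k$. We denote by $B^T$ the subgroup scheme of the Weil restriction $\operatorname{Res}_{T/k}B_T$ which parametrizes $G$-equivariant morphisms $T\to B$. For any $\delta\in T(\kbar)$, evaluation at $\delta$ is an isomorphism $B^T_{\kbar}\cong B_{\kbar}$. Thus $B^T$ is an abelian variety over $k$, and $B^T(k)$ is the group of $G$-equivariant $k$-morphisms $T\to B$. The finite surjective morphism
\[
q^T:B^T\to X,\qquad R\mapsto q(R(\delta)),
\]
does not depend on $\delta$, and so it is defined over $k$.

For $R\in B^T(k)$ and $m\geq1$, consider the finite \'etale $k$-scheme
\[
F_m(R)=\{(\delta,b)\in T\times B : mb=R(\delta)\}.
\]

\begin{lemma}\label{lem:fibres}
The following statements hold.
\begin{enumerate}
\item If $R-P\in mB^T(k)$, then $F_m(R)\cong F_m(P)$ over $k$.
\item If $x=q^T(R)$ lies in $X^\circ$, then $F_m(R)$ is isomorphic over $k$ to the fibre of $q\circ[m]:B\to X$ above $x$.
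\end{enumerate}
\end{lemma}

\begin{proof}
If $R=P+mR'$, then $(\delta,b)\mapsto(\delta,b-R'(\delta))$ is the isomorphism required in (1). In (2), the map $R:T\to q^{-1}(x)$ is a morphism of $G$-torsors, hence an isomorphism, and it remains to pull back along $[m]$.
\end{proof}

\section{Quotients of abelian varieties}\label{sec:quotients}

In this section we prove Theorem \ref{thm:criterion}. We keep its hypotheses and the notation of \S\ref{ss:twists}.

\subsection{Two kinds of covers}

\begin{definition}
A cover $\pi:Y\to X$ is \emph{dominated by an isogeny} if there are an integer $m\geq1$, a finite extension $k'/k$ and a $k$-morphism $\rho:B_{k'}\to Y$ such that $\pi\circ\rho$ is the composite
\[
B_{k'}\longrightarrow B\xrightarrow{\ [m]\ }B\xrightarrow{\ q\ }X .
\]
\end{definition}

Such a morphism $\rho$ is finite and surjective. If a pair $(m,k')$ has this property, then so does every pair obtained by replacing $m$ with a multiple and $k'$ with a finite extension.

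\begin{lemma}\label{lem:ramified}
Let $Y\to X$ be a cover which is not dominated by an isogeny, and let $T$ be a $G$-torsor over $k$. Let $Z$ be the normalization of an irreducible component of $Y\times_X B^T$ which dominates $B^T$. Then the cover $Z\to B^T$ is ramified.
\end{lemma}

\begin{proof}
Suppose that it is \'etale. Identify $B^T_{\kbar}$ with $B_{\kbar}$ by means of a point of $T(\kbar)$, so that $q^T$ becomes $q$. A connected component of $Z_{\kbar}$ is then a connected finite \'etale cover of $B_{\kbar}$. By the Serre--Lang theorem \cite[\S18]{Mum}, some multiplication map $[m]$ factors through it. Composing with $Z\to Y$, we get a morphism $B_{\kbar}\to Y$ lying over $q\circ[m]$. It descends to a finite extension of $k$, contrary to the assumption on $Y$.
\end{proof}

\subsection{Constructing a suitable twist}

The proof of the second assertion below is a version of the argument for N\'eron's specialization theorem \cite{Ner}.

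\begin{proposition}\label{prop:twist}
Let $m\geq1$ and let $k'/k$ be a finite extension. There are a $G$-torsor $T$ over $k$ and a point $P\in B^T(k)$ such that
\begin{enumerate}
\item the scheme $F_m(P)_{k'}$ is connected;
\item the subgroup $\Z P$ is Zariski-dense in $B^T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $k_0/k$ be a finite extension over which all endomorphisms of $B_{\kbar}$ are defined. The torsion subgroup of $B(k_0)$ is finite, so we can choose $a\geq0$ with $B(k_0)[2^\infty]\subset B[2^a]$. Condition (1) only becomes stronger when $m$ is replaced by a multiple or $k'$ is enlarged. We may therefore assume that $m$ is even and that $k'$ contains $k_0(B[2^{a+1}])$.

Let $W=\{(\delta,b)\in D\times B: mb=u(\delta)\}$. It is finite \'etale over $D$, and it is geometrically connected because $u$ is $\pi_1$-surjective. Hence the composite $W_{k'}\to D\to\PP^1_k$ is a cover. By Theorem \ref{thm:hilbert}, there is a point $t\in\PP^1(k)$, outside the branch locus of $D\to\PP^1$, over which the fibre of $W_{k'}$ is connected. Put
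\[
T=D_t,\qquad P=u|_T\in B^T(k).
\]
Then $T$ is a $G$-torsor and $F_m(P)=W_t$. This proves (1).

Fix $\delta\in T(\kbar)$ and put $p=u(\delta)\in B(k(\delta))$. The connected scheme $F_m(P)_{k'}$ maps onto $T_{k'}$ and, since $m$ is even, onto $F_2(P)_{k'}$. So both of these are connected. The connectedness of $T_{k'}$ shows that $k_0(\delta)$ and $k'$ are linearly disjoint over $k_0$. That of $F_2(P)_{k'}$ shows that $\Gal(\kbar/k'(\delta))$ acts transitively on the set of $b\in B(\kbar)$ with $2b=p$.

We claim that
\begin{equation}\label{eq:torsion}
B(k_0(\delta))[2^\infty]\subset B[2^a].
\end{equation}
Otherwise $B(k_0(\delta))$ would contain a point of exact order $2^{a+1}$. This point would be rational over $k_0(\delta)\cap k'=k_0$, contradicting the choice of $a$.

Now suppose that (2) fails. Then $p$ lies in a proper algebraic subgroup of $B_{\kbar}$, and by Poincar\'e's reducibility theorem it is killed by a non-zero endomorphism. Write this endomorphism as $2^e\psi$ with $\psi\notin2\End(B_{\kbar})$. The point $\psi(p)$ is rational over $k_0(\delta)$ and its order is a power of $2$, so it lies in $B[2^a]$ by \eqref{eq:torsion}. Choose $b$ with $2b=p$. Then $\psi(b)\in B[2^{a+1}]\subset B(k')$, and therefore
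\[
\psi(\sigma b-b)=\sigma(\psi(b))-\psi(b)=0\qquad\text{for all }\sigma\in\Gal(\kbar/k'(\delta)).
\]
By transitivity, the points $\sigma b-b$ exhaust $B[2]$. Thus $\psi$ kills $B[2]$ and is divisible by $2$, a contradiction.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\pi_i:Y_i\to X$, for $i=1,\ldots,r$, be covers of degree at least two. Let $U\subset X^\circ$ be any dense open subset over which they are all \'etale. It suffices to find a point of $U(k)$ lying in no $\pi_i(Y_i(k))$.

Number the covers so that $Y_i$ is dominated by an isogeny exactly when $i\leq s$. Choose one pair $(m,k')$ for which there are morphisms $\rho_i:B_{k'}\to Y_i$ as in the definition, for all $i\leq s$. Let $T$ and $P$ be given by Proposition \ref{prop:twist}.

Let $Z_1,\ldots,Z_l$ be the normalizations of the irreducible components of the schemes $Y_i\times_XB^T$, with $i>s$, which dominate $B^T$. By Lemma \ref{lem:ramified} they are ramified over $B^T$. The group $\Omega=m\Z P$ is Zariski-dense in $B^T$. We apply Theorem \ref{thm:cdjlz} to $\Omega$ and to the covers $Z_j\to B^T$ followed by translation by $-P$. This gives a coset $\Omega'$ of a finite index subgroup of $\Omega$ such that no point of $P+\Omega'$ lifts to a $k$-point of any $Z_j$. Since $P+\Omega'$ is Zariski-dense, it contains a point $R$ with $x=q^T(R)\in U$. We show that $x$ has the required property.

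Let $i\leq s$. As $R-P\in mB^T(k)$, Lemma \ref{lem:fibres} identifies the fibre of $\pi_i\circ\rho_i$ above $x$ with $F_m(P)_{k'}$, which is connected. This fibre maps onto $\pi_i^{-1}(x)$. Hence $\pi_i^{-1}(x)$ is a connected \'etale $k$-scheme of degree at least two, and it has no $k$-point.

Let $i>s$, and suppose that $y\in Y_i(k)$ lies above $x$. The scheme $Y_i\times_XB^T$ is \'etale over $B^T$ near the $k$-point $(y,R)$. So it is normal at this point, and the component through the point dominates $B^T$. Thus $(y,R)$ is a $k$-point of one of the $Z_j$, which contradicts the choice of $R$.
\end{proof}

\section{Pencils and their Galois closures}\label{sec:pencils}

A morphism $f:C\to\PP^1$ of degree $n$ from a curve is \emph{simple} if each of its geometric fibres has at least $n-1$ points. If $j:C\to A$ is a morphism to an abelian variety, then the sum of $j(x)$ over the points $x$ of a fibre of $f$, counted with multiplicity, defines a morphism $\PP^1\to A$. This morphism is constant, and we denote its value by $\Sigma(f,j)$.

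\begin{proposition}\label{prop:pencil}
Let $A$ be a non-zero abelian variety over $k$, let $C$ be a curve of genus $\gamma$ over $k$, and let $j:C\to A$ be a $\pi_1$-surjective $k$-morphism. Let $f:C\to\PP^1_k$ be simple of degree $n\geq3$. If
\[
\gamma<(n-1)^2\qquad\text{and}\qquad\Sigma(f,j)=0,
\]
then $\Kum_n(A)$ has the Hilbert property over $k$.
\end{proposition}

\begin{proof}
The $n$-tuples $(x_1,\ldots,x_n)$ of distinct points of $C$ with $f(x_1)=\cdots=f(x_n)$ form an $S_n$-torsor over the complement of the branch locus of $f$. The geometric monodromy group of $f$ is transitive and generated by transpositions, so it equals $S_n$. The torsor is thus geometrically connected. Let $D$ be its smooth projective model. Then $S_n$ acts faithfully on $D$ with quotient $\PP^1_k$, and
\[
u:D\to A^n_0,\qquad (x_1,\ldots,x_n)\mapsto(j(x_1),\ldots,j(x_n)),
\]
is an equivariant $k$-morphism. The action of $S_n$ on $A^n_0$ is faithful, because a general point has distinct coordinates. By Theorem \ref{thm:criterion}, it suffices to prove that $u$ is $\pi_1$-surjective. For this we work over $\kbar$.

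Write the divisor $C\times_{\PP^1}C\subset C\times C$ as $\Delta+\Gamma$, where $\Delta$ is the diagonal. This divisor is smooth at every point $(x,y)$ such that $f$ is unramified at $x$ or at $y$. If $f$ ramifies at both, then $x=y$ because $f$ is simple. In that case the divisor has a formal local equation $z^2=w^2$, and $\Gamma$ is the branch $z=-w$. Hence $\Gamma$ is smooth. The projection to the first two coordinates therefore identifies $\Gamma$ with $D/S_{n-2}$, where $S_{n-2}$ permutes the indices $3,\ldots,n$.

Let $F_1$ and $F_2$ be fibres of the two projections of $C\times C$. The divisor $\Delta+\Gamma$ is the pull-back of the diagonal of $\PP^1\times\PP^1$, so $\Gamma$ is numerically equivalent to $n(F_1+F_2)-\Delta$. It follows that
\[
\Gamma^2=2n^2-4n+(2-2\gamma)=2\bigl((n-1)^2-\gamma\bigr)>0 .
\]
By Lemma \ref{lem:pi1}(1), the inclusion $\Gamma\to C\times C$ is $\pi_1$-surjective. Every transposition of $S_n$ has a fixed point on $D$, since some transposition does and they are all conjugate. By Lemma \ref{lem:pi1}(2), the map $D\to\Gamma$ is $\pi_1$-surjective. Consequently so is the composite
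\[
D\longrightarrow\Gamma\longrightarrow C\times C\xrightarrow{\ j\times j\ }A\times A .
\]

Put $\Lambda=H_1(A)$, so that $H_1(A^n_0)$ is the group of vectors in $\Lambda^n$ with sum zero. Let $M\subset H_1(A^n_0)$ be the image of $H_1(D)$. It is stable under $S_n$, and we have just shown that its projection to the first two coordinates is all of $\Lambda^2$. Given $\lambda\in\Lambda$, choose $\mu\in M$ whose first two coordinates are $\lambda$ and $0$. Then $M$ contains
\[
\mu-(1\,2)\mu=(\lambda,-\lambda,0,\ldots,0).
\]
These vectors and their images under $S_n$ generate $H_1(A^n_0)$. Thus $M=H_1(A^n_0)$, as required.
\end{proof}

The pencils themselves are supplied by classical results.

\begin{lemma}\label{lem:pencils}
Let $C$ be a curve of genus $\gamma\geq1$.
\begin{enumerate}
\item If $C$ is defined over $k$, if $x_0\in C(k)$ and if $n\geq2\gamma+1$, then there is a simple $k$-morphism $C\to\PP^1$ whose fibres are linearly equivalent to $nx_0$.
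\item If $C$ is defined over $\kbar$, and is either of genus two or non-hyperelliptic of genus three, then it has a simple morphism to $\PP^1$ of every degree $n\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $nx_0$ is very ample. In characteristic zero, a general pencil in a very ample linear system on a curve has no base point and defines a simple morphism. As $k$ is infinite, such a pencil exists over $k$.

(2) A curve of genus $\gamma$ over an algebraically closed field of characteristic zero has a simple morphism to $\PP^1$ of every degree $n\geq\gamma+1$; see \cite[Proposition 8.1]{Ful}. This leaves the case where $C$ is a smooth plane quartic and $n=3$. Project from a point of $C$ which lies on none of the finitely many inflectional tangents. The resulting morphism has degree three and no fibre of the form $3x$, so it is simple.
\end{proof}

\section{Curves on abelian varieties}\label{sec:curves}

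Any smooth ample divisor on an abelian surface is $\pi_1$-surjective, but its genus grows with the degree of the polarization. One can lower the genus by passing to an isogenous surface, but $\pi_1$-surjectivity is then lost. In this section we construct curves which are $\pi_1$-surjective and have bounded genus.

\subsection{Abelian surfaces}

We use the fact that, over an algebraically closed field, an indecomposable principally polarized abelian variety of dimension two or three is the Jacobian of a curve \cite{OU}. The construction below is the usual gluing of complementary abelian subvarieties. The way we exclude hyperelliptic curves rests on their rigidity in an abelian variety, observed by Pirola \cite{Pir}.

\begin{proposition}\label{prop:genus3}
Let $A$ be an abelian surface over $\kbar$. There is a $\pi_1$-surjective morphism $C\to A$ from a curve over $\kbar$ which is either of genus two or non-hyperelliptic of genus three.
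\end{proposition}

\begin{proof}
Let $A'$ be the dual of $A$. Suppose first that $\NS(A')$ is generated by a principal polarization. Then $A'$ contains no elliptic curve, so $A\cong A'$ is the Jacobian of a curve of genus two, and we take an Abel--Jacobi map.

In all other cases there is an ample line bundle $\mathcal{L}$ on $A'$, of type $(1,d)$ with $d\geq2$, which has degree at least two on every elliptic curve in $A'$. Indeed, if $\NS(A')$ has rank one, we take its ample generator. Otherwise, let $H$ and $N$ be two members of a basis of $\NS(A')$, with $H$ ample, and take the class $rH+N$, with $r$ so large that $(r-2)H+N$ is ample. This class is primitive, has self-intersection greater than $8$, and has degree at least two on every curve.

Let $K(\mathcal{L})\cong(\Z/d\Z)^2$ be the kernel of the polarization, with its Weil pairing. Choose a non-isotrivial family of elliptic curves $\mathcal{E}\to S$, over a smooth connected affine curve over $\kbar$, with constant $d$-torsion. Choose an isomorphism $\iota:K(\mathcal{L})_S\to\mathcal{E}[d]$ which takes one Weil pairing to the inverse of the other. The graph of $\iota$ is a maximal isotropic subgroup in the kernel of the polarization $\mathcal{L}\boxtimes\mathcal{O}(d\cdot0)$. By \cite[\S23]{Mum}, this polarization descends to a principal polarization on each member of the family
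\[
J_s=(A'\times\mathcal{E}_s)/\operatorname{graph}(\iota),\qquad s\in S .
\]
The graph meets both factors trivially, so $A'$ and $\mathcal{E}_s$ are abelian subvarieties of $J_s$. The dual of the inclusion $A'\subset J_s$ is a surjection $J_s\to A$ with connected kernel. Hence, whenever $J_s$ is the Jacobian of a curve $C_s$, we obtain a $\pi_1$-surjective morphism $j_s:C_s\to A$.

The points $s$ for which $J_s$ is the Jacobian of a non-hyperelliptic curve form a constructible subset of $S$, defined over $\kbar$. To show that it has a $\kbar$-point, it suffices to show that it has a complex point.

Discard the countably many $s\in S(\C)$ for which $\mathcal{E}_s$ is isogenous to an elliptic curve in $A'_{\C}$. For the remaining $s$, an elliptic subgroup of $J_s$ either equals $\mathcal{E}_s$ or lies in $A'_{\C}$. In both cases the principal polarization has degree at least two on it. A decomposable principally polarized threefold has an elliptic factor of degree one. So $J_s$ is indecomposable, and it is the Jacobian of a curve $C_s$ of genus three.

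The morphism $j_s$ is birational onto its image. To see this, let $C'$ be the normalization of the image. Its genus is at least two, since $H_1(C')$ surjects onto $H_1(A)$. If $C_s\to C'$ had degree greater than one, then by the Riemann--Hurwitz formula it would be an \'etale double cover of a curve of genus two. The surjection $H_1(C')\to H_1(A)$ would be an isomorphism, and the image of $H_1(C_s)$ would have index two, which is absurd.

Suppose that $C_s$ is hyperelliptic. Translate $j_s$ so that a Weierstrass point maps to the origin. Then $j_s$ takes the hyperelliptic involution to $-1$, and $j_s(C_s)$ is the full preimage of a (possibly singular) rational curve on $A_{\C}/\{\pm1\}$. This rational curve determines $C_s$, hence $J_s$, and so it arises from only countably many $s$. The surface $A_{\C}/\{\pm1\}$ is birational to a K3 surface. It is therefore not uniruled, and contains only countably many rational curves. We conclude that $C_s$ is non-hyperelliptic for all but countably many $s$.
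\end{proof}

\subsection{A uniform bound over the ground field}

\begin{proposition}\label{prop:uniform}
Let $A$ be an abelian variety of dimension $g\geq1$ over $k$, and put $h=8g$. There is a $\pi_1$-surjective $k$-morphism $C\to A$ from a curve with a $k$-point whose genus $\gamma$ satisfies
\[
2\gamma-2=(h-1)\,4^h\,h!\,.
\]
\end{proposition}

\begin{proof}
By Zarhin's trick \cite{Zar}, the abelian variety $V=(A\times A^\vee)^4$, of dimension $h$, has a principal polarization $\lambda$ over $k$. The pull-back of the Poincar\'e bundle along $(1,\lambda):V\to V\times V^\vee$ is a line bundle over $k$ with associated polarization $2\lambda$. Its square $\mathcal{M}$ is very ample, and $(\mathcal{M}^h)=4^hh!$.

Embed $V$ by $\mathcal{M}$ and intersect it successively with $h-1$ general $k$-rational hyperplanes through the origin. Each intersection is transverse at the origin, and is smooth elsewhere by Bertini's theorem. By the Lefschetz hyperplane theorem, the resulting curve $C$ is geometrically connected and $H_1(C)\to H_1(V)$ is surjective. The curve contains the origin, and the adjunction formula gives $2\gamma-2=(h-1)(\mathcal{M}^h)$. It remains to compose with the projection of $V$ onto one of its factors $A$.
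\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Let $j:C\to A$ be the given morphism and let $x_0\in C(k)$. After a translation we may assume that $j(x_0)=0$. As $A$ is non-zero, we have $\gamma\geq1$. For $n\geq2\gamma+1$, let $f$ be the morphism of Lemma \ref{lem:pencils}(1). The sum of the values of $j$ on a divisor depends only on its linear equivalence class, so $\Sigma(f,j)=nj(x_0)=0$. Moreover $n\geq3$ and $(n-1)^2\geq4\gamma^2>\gamma$. The result follows from Proposition \ref{prop:pencil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ground}]
Apply Theorem \ref{thm:curve} to the curve of Proposition \ref{prop:uniform}. One may take $n_0(g)=(8g-1)\,4^{8g}\,(8g)!+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $K^{[n]}(A)$ is birational to $\Kum_n(A)$ over $k$, it suffices to consider the latter. Let $j:C\to A_{\kbar}$ be as in Proposition \ref{prop:genus3}, so that the genus $\gamma$ of $C$ is at most three.

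For $n=3,4,5,6$, Lemma \ref{lem:pencils}(2) gives a simple morphism $f_n:C\to\PP^1$ of degree $n$. Choose $a_n\in A(\kbar)$ with $na_n=-\Sigma(f_n,j)$, and put $j_n=j+a_n$. Then $j_n$ is $\pi_1$-surjective and $\Sigma(f_n,j_n)=0$. Let $L/k$ be a finite extension over which $C$, $j$, a point of $C$, and the four pairs $(f_n,a_n)$ are all defined.

Let $L'$ be any finite extension of $L$. For $3\leq n\leq6$ we have $\gamma\leq3<(n-1)^2$, so $\Kum_n(A)$ has the Hilbert property over $L'$ by Proposition \ref{prop:pencil}. For $n\geq7$ we have $n\geq2\gamma+1$, and the same conclusion follows from Theorem \ref{thm:curve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilb}]
By a theorem of Frey and Jarden \cite{FrJ}, we may enlarge the field $L$ of Theorem \ref{thm:main} so that $A(L)$ is Zariski-dense. Then $A_L$ has the weak-Hilbert property by Theorem \ref{thm:cdjlz}, and so does $K^{[n]}(A)_L$ for all $n\geq3$. For smooth proper varieties over $L$, this property passes to products \cite[Theorem 1.9]{CDJLZ} and to images under finite \'etale morphisms \cite[Proposition 3.4]{CDJLZ}. Translation of subschemes defines a finite \'etale morphism $A\times K^{[n]}(A)\to\Hilb^n(A)$, namely the pull-back of $[n]:A\to A$ along the summation map. The corollary follows.
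\end{proof}

\end{document}
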